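\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pionealg}{\pi_1^{\mathrm{alg}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Span}[1]{\langle#1\rangle}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\fie}{\varphi}
\newcommand{\epsi}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title[Campedelli surfaces with fundamental group of order 9]
{Numerical Campedelli surfaces with fundamental group of order 9:
an elementary proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

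\begin{document}

\begin{abstract}
Mendes Lopes and Pardini proved that the minimal surfaces of general
type with $p_g=0$, $K^2=2$ and algebraic fundamental group of order 9
fall into three explicit families. We give a short proof that uses only
textbook results on surfaces. We read off the equations of the
universal cover from a scheme of length 2. The three families then
correspond to the three ways in which a binary cubic can factor.
\end{abstract}
\maketitle

\section{Introduction}

Minimal surfaces of general type with $p_g=0$ and $K^2=2$ are called
numerical Campedelli surfaces. The largest possible order of their
algebraic fundamental group is 9 (cf.\ \cite[Chap.~VII.10]{BHPV}), and
the surfaces attaining it were classified by Mendes Lopes and Pardini
\cite[Theorem~3.1]{MP}. The canonical model $V$ of the universal cover
of such a surface is a cubic section of a threefold $W\subset\pp^7$.
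This threefold is $\pp^1\times\pp^1\times\pp^1$ (type A), the flag
variety of $\pp^2$ (type B1), or the cone over the Del Pezzo surface of
degree 6 (type B2), and the group acts on it in a prescribed way. Here
we give an elementary proof of this result (Theorem~\ref{main}).

The proof in \cite{MP}, the only one we are aware of, rests on two
classifications. Konno's study \cite{Ko} of surfaces with $K^2=3p_g-6$,
combined with a result of Beauville \cite{Be}, shows that the quadrics
through $V$ cut out a threefold of $\Delta$-genus at most 1. One then
goes through Fujita's list \cite{Fu1,Fu2} of such threefolds, the
singular ones included, and determines the possible group actions on
each.

We use none of these results, nor the bound on the order of the
fundamental group. Our starting point is a pencil $\Span{s,s'}$ of
canonical forms on $V$ that is preserved by the group. Its base scheme
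has length 18, so it consists of nine translates of a scheme of length
2. A computation in the two-dimensional algebra of functions on this
scheme yields a basis $s,s',x_0,x_1,x_2,y_0,y_1,y_2$ of $H^0(K_V)$ with
\[
y_1y_2=t_0x_0,\qquad x_0y_0=q_0,
\]
where $t_0$ is linear and $q_0$ is quadratic in $s,s'$
(Proposition~\ref{equations}). These relations and their translates
exhibit both $W$ and the group action. The surface is of type A, B1 or
B2 according as the binary cubic $t_0q_0$ has a double root, three
simple roots or a triple root.

The method of studying a surface with $p_g=0$ through the curves in the
systems $|K+\eta|$, $\eta$ torsion, and through the canonical ring of
the torsion cover is due to Reid \cite{Re}. The facts in
\S\ref{setup} are of a kind that is standard in that setting. Relations
of the above shape are familiar from the two smoothings of the cone
over the sextic Del Pezzo surface (cf.\ \cite{Al,BKR}). The dimension
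count that produces the cubic equation follows \cite[\S2]{MPR}. The
three families, and the fixed point argument in Lemma~\ref{W}, come
from \cite{MP}. All of these ingredients are proved below.

We collect the preliminaries in \S\ref{setup} and state the theorem in
\S\ref{class}. The relations are obtained in \S\ref{pencil}, and the
proof is completed in \S\ref{secproof}.

\medskip
\noindent{\bf Notation.} The ground field is $\C$, and $\om$ is a fixed
primitive cube root of 1. Groups act on functions and forms by
pull-back. The character group $G^*$ of an abelian group $G$ is written
additively. We use freely the Riemann--Roch, index and Bertini
theorems, and Mumford's vanishing theorem: $H^1(-L)=0$ for a nef and
big divisor $L$ on a smooth projective surface (see \cite{BHPV}).

\section{Set-up and preliminaries}\label{setup}

Throughout, $S$ is a numerical Campedelli surface such that
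$G:=\pionealg(S)$ has order 9, and $\pi\colon Y\to S$ is the \'etale
cover with group $G$. Then $K_Y=\pi^*K_S$ is nef and $K_Y^2=18$.
Moreover $q(Y)=0$, because $\pionealg(Y)$ is trivial.

Let $V$ be the canonical model of $Y$. It has at most rational double
points, $K_V$ is an ample Cartier divisor, and $V/G$ is the canonical
model of $S$. The action of $G$ on $V$ is free: the fibres of $Y\to V$
are points or trees of rational curves, and every automorphism of such
a tree has a fixed point.

The canonical ring $R=\bigoplus_n R_n$, with $R_n=H^0(V,nK_V)$, is a
domain. For $a\in G^*$ we denote by $R_{n,a}\subset R_n$ the eigenspace
of $a$. We have $\pi_*\OO_Y=\bigoplus_a\eta_a$, where the $\eta_a$ are
pairwise distinct torsion line bundles, and
$R_{n,a}=H^0(S,nK_S+\eta_a)$.

\begin{prop}\label{dims}
One has $H^1(V,nK_V)=0$ for every $n\in\Z$. Furthermore $R_{1,0}=0$,
$\dim R_{1,a}=1$ for $a\ne0$, and $\dim R_{n,a}=n^2-n+1$ for $n\ge2$
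and every $a$.
\end{prop}

\begin{proof}
Since $V$ has rational singularities, $H^1(V,nK_V)=H^1(Y,nK_Y)$. This
group vanishes for $n=0$ because $q(Y)=0$, for $n<0$ by Mumford's
theorem, and for $n>0$ by duality. So its summands
$H^1(S,nK_S+\eta_a)$ vanish too. Now $R_{1,0}=0$ because $p_g(S)=0$.
In the other cases of the statement $H^2(S,nK_S+\eta_a)=0$ by duality,
and Riemann--Roch gives the dimension.
\end{proof}

For $a\neq0$ we choose a generator $z_a$ of $R_{1,a}$. The divisors of
the $z_a$ are the only $G$-stable members of $|K_V|$.

\begin{lem}\label{coprime}
If $a\ne b$, then $z_a$ and $z_b$ do not vanish on a common curve of
$V$.
\end{lem}

\begin{proof}
Write the corresponding divisors on $S$ as $E+M$ and $E+M'$, where
$E,M,M'\ge0$ and $M$, $M'$ have no common component. The divisors $M$
and $M'$ are distinct and numerically equivalent, so they are nonzero
and $M^2=MM'\ge0$. The index theorem then excludes $K_SM=0$. It also
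excludes $K_SM=1$, since in that case $M^2$ is odd by adjunction, while
$2M^2\le1$. Hence $K_SM=2$ and $K_SE=0$, so $\pi^*E$ is contracted in
$V$.
\end{proof}

\begin{lem}\label{koszul}
Let $s=z_a$ and $s'=z_b$ with $a\ne b$, and let $\Ga\subset V$ be the
scheme $s=s'=0$. Then:
\begin{enumerate}
\item $\Ga$ is finite of length 18, and an element of $R_n$ vanishes on
$\Ga$ if and only if it lies in $sR_{n-1}+s'R_{n-1}$;
\item if $p,p'\in R_n$ satisfy $sp+s'p'=0$, then $p$ and $p'$ vanish on
$\Ga$;
\item the general curve of the pencil $\Span{s,s'}$ is reduced and
irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
The surface $V$ is Cohen--Macaulay. So by Lemma~\ref{coprime} the
scheme $\Ga$ is finite of length $K_V^2$, and the Koszul sequence
\[
0\to\OO_V((n-2)K_V)\to\OO_V((n-1)K_V)^{\oplus2}\to
\mathcal I_\Ga(nK_V)\to0
\]
is exact for every $n$. By Proposition~\ref{dims} it stays exact on
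global sections. This gives (1) and (2).

Since $q(Y)=0$, the Stein factorization of the map $s/s'$ has the form
$V\dashrightarrow\pp^1\to\pp^1$. By Bertini's theorem it suffices to
show that the degree $d$ of the second map is 1. The group $G$ acts on
the middle $\pp^1$. Having odd order, it acts through a cyclic group,
so it fixes two points. The fibres $F_0,F_\infty\subset V$ over these
points are distinct, linearly equivalent, $G$-stable Weil divisors. As
the pencil has no fixed part, $dF_0\in|K_V|$. If $d\ge2$, then $dF_0$
and $(d-1)F_0+F_\infty$ are distinct $G$-stable canonical divisors with
a common component, contrary to Lemma~\ref{coprime}.
\end{proof}

\section{The classification}\label{class}

Our goal is the following result.

\begin{thm}[Mendes Lopes--Pardini]\label{main}
A numerical Campedelli surface with $\pionealg\cong\Z_9$ is of type A.
A numerical Campedelli surface with $\pionealg\cong\Z_3^2$ is of type
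B1 or B2.
\end{thm}

We recall the definition of the types from \cite[\S3]{MP}. Each type is
specified by a threefold $W\subset\pp^7$, an action of $G$ on $W$, and
a linear form $\ell$ whose divisor is $G$-stable. Set
\[
T_1:=\{F\in H^0(\OO_W(3)) : F/\ell^3\text{ is $G$-invariant}\}.
\]
A surface is of the given type if it is the minimal resolution of
$V'/G$, where $V'\in|T_1|$ has at most rational double points and $G$
acts freely on $V'$.

\subsection{Surfaces of type A}
Here $G=\Z_9$ and $W=\pp^1\times\pp^1\times\pp^1$, with affine
coordinates $\xi_0,\xi_1,\xi_2$. It is embedded by the eight squarefree
monomials in the $\xi_i$. A generator of $G$ acts by
\begin{equation}\label{actA}
(\xi_0,\xi_1,\xi_2)\mapsto(\xi_1,\xi_2,\om\xi_0),
\end{equation}
and $\ell$ corresponds to the monomial 1.

\subsection{Surfaces of type B1}
Here $G=\Z_3^2$, and its generators act on $\pp^2$ by
\begin{equation}\label{actP2}
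g_1^*X_i=\om^iX_i,\qquad g_2^*X_i=X_{i+1}\qquad(i\in\Z_3).
\end{equation}
The threefold $W$ is the flag variety
$\{\sum X_iX_i^*=0\}\subset\pp^2\times{\pp^2}^*$, with the induced
action. In the Segre coordinates $m_{ij}=X_iX_j^*$ it is the variety of
$3\times3$ matrices of rank 1 and trace 0, and
\begin{equation}\label{actB1}
g_1^*m_{ij}=\om^{i-j}m_{ij},\qquad g_2^*m_{ij}=m_{i+1,j+1}.
\end{equation}
This is a linear action of $G$, and $\ell$ is any eigenvector. The
space $T_1$ does not depend on the choice, because $G$ has exponent 3.

\subsection{Surfaces of type B2}
Again $G=\Z_3^2$. Let $\Si\subset\pp^6$ be the anticanonical model of
the blowup of $\pp^2$ at the coordinate points, and let $W$ be the cone
over $\Si$. If we put $\xi_i=X_{i+1}/X_i$, then $W$ is the closure of
the set of points
\[
(1:\xi_0:\xi_1:\xi_2:\xi_0^{-1}:\xi_1^{-1}:\xi_2^{-1}:w),
\qquad \xi_0\xi_1\xi_2=1.
\]
The action \eqref{actP2} is extended to $W$ by
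\begin{equation}\label{actB2}
g_1^*\xi_i=\om\xi_i,\quad g_1^*w=w,\qquad
g_2^*\xi_i=\xi_{i+1},\quad g_2^*w=\om^2w.
\end{equation}
(In the coordinates of \cite{MP}, $w=z_{01}/z_{02}$.) The action on the
eight coordinates is linear, and as before $\ell$ is any eigenvector.

\subsection{Common properties}
We need only two facts about these threefolds.

\begin{lem}\label{W}
In each of the three cases:
\begin{enumerate}
\item $W$ is normal of degree 6, and $h^0(\OO_W(n))=(n+1)^3$ for
$n\ge0$;
\item a $G$-stable member of $|\OO_W(3)|$ on which $G$ acts freely
belongs to $|T_1|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear for type A. For type B1, $W$ is a smooth divisor of
bidegree $(1,1)$, so
$h^0(\OO_W(n))=\binom{n+2}2^2-\binom{n+1}2^2=(n+1)^3$. For type B2, the
Del Pezzo surface $\Si$ is projectively normal. Hence so is $W$, and
$h^0(\OO_W(n))=\sum_{k=0}^n(3k^2+3k+1)=(n+1)^3$.

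(2) Let $F$ be an equation of the divisor and let $\ga\in G$. There is
a point $P\in W$ fixed by $\ga$: the origin for type A, a flag
preserved by $\ga$ for type B1, the vertex for type B2. We have
$\ell(P)\ne0$ for type A, and for the other types we may choose $\ell$
so that this holds. Also $F(P)\ne0$, by freeness. Thus $F/\ell^3$ is an
eigenfunction of $\ga$ that is regular and nonzero at a fixed point, so
it is $\ga$-invariant.
\end{proof}

\section{Geometry of an invariant pencil}\label{pencil}

\subsection{Choice of the pencil}
The nonzero characters of $G$ form four pairs $\pm a$. Since
$\dim R_{2,0}=3$, there is a nontrivial relation
\begin{equation}\label{rel}
\sum_{\pm a}\lambda_az_az_{-a}=0\qquad(\lambda_a=\lambda_{-a}).
\end{equation}
By Lemma~\ref{coprime}, at most one of its four coefficients is zero.
We fix a character $h$ of order 3. If $G\cong\Z_3^2$ and some
coefficient is zero, we choose $h$ with $\lambda_h=0$. Thus
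\begin{equation}\label{choice}
\text{if }G\cong\Z_3^2,\text{ then }\lambda_a\ne0
\text{ for all }a\notin\Span h.
\end{equation}

Let $H\subset G$ be the kernel of $h$, and fix $g\in G$ with
$h(g)=\om$. Let $I_1$ and $I_2=-I_1$ be the nontrivial cosets of
$\Span h$ in $G^*$. We set
\[
s:=z_h,\quad s':=z_{-h},\quad U_0:=\Span{s,s'},\quad
U_k:=\Span{z_a : a\in I_k}\quad(k=1,2).
\]
Then $R_1=U_0\oplus U_1\oplus U_2$ is the decomposition into
eigenspaces for $H$. The sections $s,s'$ are algebraically independent,
because binary forms split into linear factors and $R$ is a domain.

\subsection{The base scheme}
Let $\Ga$ be the scheme $s=s'=0$. By Lemma~\ref{koszul},
\begin{equation}\label{inv}
\text{an $H$-invariant element of $R_2$ vanishing on $\Ga$ lies in }
\Sym^2U_0.
\end{equation}
Choose an open subscheme $Z\subset\Ga$ containing exactly one point of
each $G$-orbit. Then $\Ga$ is the disjoint union of the nine translates
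of $Z$, so $Z$ has length 2. The algebra $\La:=H^0(\OO_Z)$ is therefore
$\C\times\C$ or $\C[\epsi]/(\epsi^2)$.

After trivializing $K_V$ on $Z$, restriction becomes a ring
homomorphism $\rho\colon R\to\La$. A section $p$ vanishes on $\Ga$ if
and only if $\rho(\ga^*p)=0$ for all $\ga\in G$. For a $G$-eigenvector
this just means $\rho(p)=0$.

\begin{lem}\label{three}
For every choice of $Z$:
\begin{enumerate}
\item $\rho(z_a)\ne0$ for $a\notin\Span h$;
\item $\rho(z_a)^2$ and $\rho(z_{a+h})\rho(z_{a-h})$ are linearly
dependent for $a\notin\Span h$;
\item for some $c\in\Span h$, the three products
$\rho(z_a)\rho(z_{c-a})$, $a\in I_1$, span $\La$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from Lemma~\ref{koszul}, since $z_a\notin U_0$.

(2) Both elements lie in $\rho(R_{2,2a})$. The space $R_{2,2a}$ has
dimension 3, and $\rho$ kills its elements $sz_{2a-h}$ and
$s'z_{2a+h}$, which are independent by Lemma~\ref{coprime}.

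(3) Let $N\subset R_2$ be the span of the products of elements of $U_1$
with elements of $U_2$. Let $N'\subset N$ be the subspace of sections
vanishing on $\Ga$. The $G$-eigenspaces of $N$ are the spaces
$N_c=\Span{z_az_{c-a} : a\in I_1}$ for $c\in\Span h$, and
$N/N'\cong\bigoplus_c\rho(N_c)$. So it is enough to prove that
$\dim N/N'\ge4$.

Let $D$ be a general curve of the pencil $U_0$. It is reduced and
irreducible by Lemma~\ref{koszul}, so $U_1$ and $U_2$ restrict
injectively to $D$. At a smooth point of $D$, each of these spaces has
three distinct orders of vanishing. Their sums take at least five
values, hence $\dim N|_D\ge5$. On the other hand $\dim U_0|_D=1$, so
$\dim N'|_D\le1$ by \eqref{inv}.
\end{proof}

\begin{prop}\label{normal}
After possibly exchanging $I_1$ and $I_2$, one can choose $Z$, the
trivialization and the generators $z_b$ so that
\[
\rho(z_b)=1\ \text{ for all }b\in I_2,\qquad \rho(U_1)=\La.
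\]
\end{prop}

\begin{proof}
We refer to the statements of Lemma~\ref{three} by their numbers. We
first show that one of the two triples $(\rho(z_a))_{a\in I_k}$
consists of units.

Suppose that $Z$ consists of two points $P,Q$, and that a triple
$(u_0,u_1,u_2)$ has $u_0(P)=0$. By (1) we have $u_0^2\neq0$, so by (2)
$u_1u_2$ vanishes at $P$, say $u_1(P)=0$. By (1), $u_0u_1$ does not
vanish at $Q$. So $u_2^2$ is a multiple of $u_0u_1$, and $u_2(P)=0$.
This contradicts (3).

Suppose that $\La=\C[\epsi]/(\epsi^2)$. By (3), one of the three
products is a unit and another one is nonzero. The latter has an
invertible factor, so some triple $(u_0,u_1,u_2)$ contains two units,
say $u_1$ and $u_2$. By (1) and (2), $u_0u_1$ is a nonzero scalar
multiple of $u_2^2$. Hence $u_0$ is a unit too.

We may therefore assume that the elements $v_i:=\rho(z_{b+ih})$ are
units, where $b\in I_2$. Put $r:=v_1/v_0$. By (2), $v_2$ is
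proportional to $r^2v_0$ and $r^3$ is a scalar. If $Z$ is not reduced,
it follows that $r$ is a scalar. If $Z=\{P,Q\}$, then $r(P)^3=r(Q)^3$.
But $r$ is the restriction of the function $z_{b+h}/z_b$, which $g^*$
multiplies by $\om$. So $r$ becomes a scalar after we replace $Q$ by a
suitable $g^iQ$.

Now $v_0,v_1,v_2$ are proportional units. We make them equal to 1 by
changing the trivialization and rescaling the generators. Then (3)
gives $\rho(U_1)=\La$.
\end{proof}

We keep these choices from now on. The rescaling multiplies the
$\lambda_a$ by nonzero constants, so \eqref{choice} still holds.

\subsection{The equations}
For $i\in\Z$ define
\[
x_i:=\sum_{a\in I_1}a(g)^i\lambda_az_a\in U_1,\qquad
y_i:=\sum_{b\in I_2}b(g)^iz_b\in U_2,
\]
so that $g^*x_i=x_{i+1}$ and $g^*y_i=y_{i+1}$. The element $g^3\in H$
acts on $U_2$ by a cube root of unity $\theta$, and $\theta=1$ if and
only if $G\cong\Z_3^2$. The numbers $b(g)$, $b\in I_2$, are the three
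cube roots of $\theta$. Hence $y_0,y_1,y_2$ is a basis of $U_2$, and
\begin{equation}\label{rhoy}
y_{i+3}=\theta y_i,\qquad\rho(y_0)=3,\qquad\rho(y_1)=\rho(y_2)=0.
\end{equation}
Applying $\rho$ to \eqref{rel} gives $\rho(x_0)=0$. Since $x_0\ne0$ and
$\rho(U_1)=\La$, we get
\begin{equation}\label{rhox}
U_1\cap\ker\rho=\C x_0.
\end{equation}

\begin{prop}\label{equations}
\begin{enumerate}
\item There are $t_i\in U_0$ and $q_i\in\Sym^2U_0$, with
$g^*t_i=t_{i+1}$ and $g^*q_i=q_{i+1}$, such that
\begin{equation}\label{eq}
y_{i+1}y_{i+2}=t_ix_i,\qquad x_iy_i=q_i.
\end{equation}
\item The product $f:=y_0y_1y_2=t_0q_0$ is a nonzero cubic form in
$s,s'$. If $G\cong\Z_9$, then $f$ is a multiple of $s^2s'$ or of
$ss'^2$. If $G\cong\Z_3^2$, then $f=\alpha s^3+\beta s'^3$ with
$\alpha,\beta\in\C$.
\item The sections $s,s',x_0,x_1,x_2,y_0,y_1,y_2$ form a basis of
$R_1$.
\end{enumerate}
\end{prop}

\begin{proof}
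(1) The products $x_0y_0$, $y_1y_2$ and $y_0y_1$ are $H$-eigenvectors.
By \eqref{rhoy} and \eqref{rhox}, $\rho$ kills them and their
translates by $g$ and $g^2$. So they vanish on $\Ga$. By \eqref{inv} we
have $q_0:=x_0y_0\in\Sym^2U_0$. By Lemma~\ref{koszul}, comparing
characters of $H$, we can write
\[
y_1y_2=su+s'u',\qquad y_0y_1=sv+s'v',\qquad u,u',v,v'\in U_1.
\]
Computing $y_0y_1y_2$ in two ways, we find
\[
s(uy_0-vy_2)+s'(u'y_0-v'y_2)=0.
\]
By Lemma~\ref{koszul}, $\rho$ kills both brackets. In view of
\eqref{rhoy}, this says that $\rho(u)=\rho(u')=0$. So $u$ and $u'$ are
multiples of $x_0$ by \eqref{rhox}, and $y_1y_2=t_0x_0$ for some
$t_0\in U_0$. Applying the powers of $g$ gives \eqref{eq}.

(2) We have $g^*f=y_1y_2y_3=\theta f$, while $g^*$ multiplies $s^3$,
$s^2s'$, $ss'^2$, $s'^3$ by $1$, $\om$, $\om^2$, $1$ respectively.

(3) We must show that $x_0,x_1,x_2$ are independent. If $G\cong\Z_3^2$,
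this follows from \eqref{choice}, because the three numbers $a(g)$,
$a\in I_1$, are distinct.

If $G\cong\Z_9$, then $t_0$ is a multiple of $s$ or $s'$ by (2), so the
$t_i$ are all proportional. By \eqref{eq}, a linear relation among
$x_0,x_1,x_2$ would give one among $y_1y_2,y_2y_0,y_0y_1$. But the map
$\Sym^2U_2\to R_2$ is injective. Indeed, each $G$-eigenspace of
$\Sym^2U_2$ is spanned by two monomials $z_b^2$ and $z_{b+h}z_{b-h}$,
and these are independent in $R$ by Lemma~\ref{coprime}.
\end{proof}

\subsection{The canonical map}

\begin{prop}\label{birational}
The canonical map $\fie\colon V\to\pp^7$ is a finite morphism,
birational onto a surface of degree 18.
\end{prop}

\begin{proof}
For $b\in I_2$, the eigenvector $z_b$ has no zero on $Z$, hence none on
$\Ga$. So $|K_V|$ is free, and $\fie$ is finite because $K_V$ is ample.

Fix $P\in Z$. The scheme-theoretic fibre $\Phi$ of $\fie$ through $P$
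is cut out by the elements of $R_1$ that vanish at $P$. Among these are
$s,s',y_1,y_2$. By \eqref{rhoy}, $y_2$ has no zero on $gHZ$ and $y_1$
has no zero on $g^2HZ$. Hence $\Phi\subset HZ$.

Since $\rho(U_1)=\La$, there is $u\in U_1$ such that $\rho(u)$
generates the ideal of $P$ in $\La$. Being an $H$-eigenvector, $u$ cuts
out on $HZ$ the reduced orbit $HP$. The three points of $HP$ have
distinct images, because neither $U_1$ nor $U_2$ vanishes at $P$ and
$H$ acts on these spaces by different characters.

So $\Phi$ is the reduced point $P$. By Nakayama's lemma, $\fie$ is a
closed embedding over a neighbourhood of $\fie(P)$. Thus it is
birational onto its image, which has degree $K_V^2=18$.
\end{proof}

\section{Proof of the classification}\label{secproof}

We first reduce Theorem~\ref{main} to finding the threefold $W$.

\begin{lem}\label{reduce}
Let $W\subset\pp^7$ be one of the three threefolds with $G$-action of
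\S\ref{class}. Assume that, in suitable coordinates, $\fie$ maps $V$
equivariantly into $W$. Then $\fie$ is an isomorphism onto a member of
$|T_1|$, and therefore $S$ is of the corresponding type.
\end{lem}

\begin{proof}
Set $V':=\fie(V)$. Since $h^0(\OO_W(3))=64$ and $\dim R_3=63$, some
nonzero $F\in H^0(\OO_W(3))$ vanishes on $V'$. The divisor of $F$ has
degree 18, so it equals $V'$ by Proposition~\ref{birational}. As $W$ is
normal, $F$ generates the ideal sheaf of $V'$. Hence for $n\gg0$
\[
h^0(\OO_{V'}(n))=(n+1)^3-(n-2)^3=9(n^2-n+1)=\dim R_n.
\]
So the cokernel of the inclusion $\OO_{V'}\subset\fie_*\OO_V$ has
Hilbert polynomial zero, and it vanishes. Since $\fie$ is finite, it is
an isomorphism onto $V'$. In particular $V'$ has at most rational
double points and $G$ acts freely on it. By Lemma~\ref{W}, it belongs
to $|T_1|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We verify the assumption of Lemma~\ref{reduce} in each of the cases
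allowed by Proposition~\ref{equations}. We write $\sim$ for equality up
to a nonzero constant.

\medskip\noindent{\bf Case 1)} $G\cong\Z_9$. We show that $S$ is of
type A.

Here $f$ is a multiple of $s^2s'$ or $ss'^2$. Write
$\{s,s'\}=\{\si,\si'\}$ with $t_0\sim\si$. Then $q_0\sim\si\si'$ or
$q_0\sim\si'^2$. In the second case, by \eqref{eq}, $\si$ divides
$y_1y_2$, while $y_1$ and $y_2$ divide $\si'^2$. This contradicts
Lemma~\ref{coprime}. So $f\sim\si^2\si'$.

Put $\xi_i:=(g^i)^*(y_0/\si)$, so that $\xi_{i+3}=\theta\xi_i$. By
\eqref{eq},
\[
y_i/\si\sim\xi_i,\qquad x_i/\si\sim\xi_{i+1}\xi_{i+2},\qquad
\si'/\si\sim f/\si^3\sim\xi_0\xi_1\xi_2.
\]
Thus the squarefree monomials in $\xi_0,\xi_1,\xi_2$ form a basis of
$\si^{-1}R_1$. In this basis $\fie$ maps $V$ into
$\pp^1\times\pp^1\times\pp^1$, and $g$ acts by
$(\xi_0,\xi_1,\xi_2)\mapsto(\xi_1,\xi_2,\theta\xi_0)$. If $\theta=\om$,
this is \eqref{actA}. If $\theta=\om^2$, it becomes \eqref{actA} in the
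coordinates $\xi_i^{-1}$.

\medskip\noindent{\bf Case 2)} $G\cong\Z_3^2$ and $\alpha\beta\ne0$. We
show that $S$ is of type B1.

The indices can now be read modulo 3. The linear factor $t_0$ of $f$ is
a multiple of neither $s$ nor $s'$. So its translates $t_0,t_1,t_2$ are
pairwise independent, and they all divide $f$. Multiplying the $t_i$ by
a constant and the $x_i$ by its inverse, we may assume that
$f=t_0t_1t_2$. Then \eqref{eq} reads
\[
y_{i+1}y_{i+2}=t_ix_i,\qquad x_iy_i=t_{i+1}t_{i+2}.
\]
Consider the matrix
\[
(m_{ij})_{0\le i,j\le2}:=
\begin{pmatrix}
t_0&y_2&x_1\\
x_2&t_1&y_0\\
y_1&x_0&t_2
\end{pmatrix}.
\]
Its second and third rows are the first row multiplied by $t_1/y_2$ and
by $y_1/t_0$, so it has rank 1. Its trace lies in $R_{1,0}=0$, and its
entries span $R_1$. Hence $\fie$ maps $V$ into the flag variety. Let
$g_1\in H$ be the element acting on $U_1$ by $\om$, and let $g_2:=g$.
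Then the action is \eqref{actB1}.

\medskip\noindent{\bf Case 3)} $G\cong\Z_3^2$ and $\alpha\beta=0$. We
show that $S$ is of type B2.

Write $\{s,s'\}=\{\si,\si'\}$ with $f\sim\si^3$, so that $t_i\sim\si$.
Put $\xi_i:=(g^i)^*(y_0/\si)$ and $w:=\si'/\si$. The product
$\xi_0\xi_1\xi_2$ is a nonzero constant, and we rescale $\si$ to make
it 1. By \eqref{eq},
\[
y_i/\si\sim\xi_i,\qquad x_i/\si\sim\xi_{i+1}\xi_{i+2}=\xi_i^{-1}.
\]
So $1,\xi_0^{\pm1},\xi_1^{\pm1},\xi_2^{\pm1},w$ is a basis of
$\si^{-1}R_1$, and $\fie$ maps $V$ into the cone over $\Si$. Let
$g_1\in H$ be the element acting on $U_2$ by $\om$. If $g^*w=\om^2w$,
let $g_2:=g$. Otherwise $g^*w=\om w$, and we let $g_2:=g^2$ and
exchange $\xi_1$ and $\xi_2$. In either case the action is
\eqref{actB2}.
\end{proof}

\begin{rem}
All three cases occur. The examples are obtained in \cite[\S3]{MP} by
applying Bertini's theorem and adjunction to the systems $|T_1|$. Their
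existence plays no role in the proof above.
\end{rem}

\begin{thebibliography}{BHPV}

\bibitem[Al]{Al} K.~Altmann, {\em The versal deformation of an isolated
toric Gorenstein singularity}, Invent. Math. {\bf 128} (1997),
443--479.

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven,
{\em Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Be]{Be} A.~Beauville, {\em L'application canonique pour les
surfaces de type g\'en\'eral}, Invent. Math. {\bf 55} (1979), 121--140.

\bibitem[BKR]{BKR} G.~Brown, M.~Kerber, M.~Reid, {\em Fano 3-folds in
codimension 4, Tom and Jerry. Part I}, Compos. Math. {\bf 148} (2012),
1171--1194.

\bibitem[Fu1]{Fu1} T.~Fujita, {\em On the structure of polarized
manifolds with total deficiency one, I, II}, J. Math. Soc. Japan
{\bf 32} (1980), 709--725, and {\bf 33} (1981), 415--434.

\bibitem[Fu2]{Fu2} T.~Fujita, {\em Projective varieties of
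$\Delta$-genus one}, in: Algebraic and topological theories (Kinosaki,
1984), Kinokuniya, Tokyo, 149--175.

\bibitem[Ko]{Ko} K.~Konno, {\em Algebraic surfaces of general type with
$c_1^2=3p_g-6$}, Math. Ann. {\bf 290} (1991), 77--107.

\bibitem[MP]{MP} M.~Mendes Lopes, R.~Pardini, {\em Numerical Campedelli
surfaces with fundamental group of order 9}, J. Eur. Math. Soc.
{\bf 10} (2008), 457--476.

\bibitem[MPR]{MPR} M.~Mendes Lopes, R.~Pardini, M.~Reid,
{\em Campedelli surfaces with fundamental group of order 8}, Geom.
Dedicata {\bf 139} (2009), 49--55.

\bibitem[Re]{Re} M.~Reid, {\em Surfaces with $p_g=0$, $K^2=1$}, J. Fac.
Sci. Univ. Tokyo Sect. IA Math. {\bf 25} (1978), 75--92.

\end{thebibliography}

\end{document}
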